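\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\begin{document}

\begin{center}
{\large\bf Informational correlation in XY spin-1/2 chains:\\ exact values for arbitrary lengths and spectra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The informational correlation $E^{AB}$ counts the parameters of a unitary transformation of a sender $A$ that can be recovered from the later state of a receiver $B$. We find it in closed form for inhomogeneous anisotropic XY chains of any length, for a sender and a receiver of any sizes, and for every spectrum of the sender's state. The rest of the chain may be in any state with nonzero mean parity, any diagonal product state, or a Gibbs state. The formula holds outside a discrete set of times. It involves only the two sizes, the eigenvalue multiplicities of the sender and the number of unpolarized modes in the rest of the chain. For parties of equal size and an arbitrary state of the rest, we also compute the determinant of the transfer matrix and characterize when $E^{AB}$ is maximal.
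\end{abstract}

\section{Introduction}

A spin chain that transfers states with poor fidelity may still transfer the parameters on which they depend. Zenchuk \cite{Z} measured this by the informational correlation $E^{AB}$, the rank of the Jacobian of the receiver's state with respect to a unitary transformation of the sender. For a sender initially uncorrelated with the rest of the system, he proved
\begin{equation}\label{bound}
E^{AB}\le\min(\ran\hat T,E^{AA}).
\end{equation}
Here $\ran\hat T$ is the rank of the transfer matrix from $A$ to $B$, and $E^{AA}$ is the number of encoded parameters. He calculated $E^{AB}$ case by case for mixed states of the four-node XY chain, where (\ref{bound}) is sometimes strict. His treatment of long chains is restricted to one excitation and yields $2n$ parameters for an $n$-node sender, out of a possible $4^n-2^n$.

Later work addressed the remote creation of one-qubit states \cite{Z2} and the informational correlation between single qubits joined by a polarized 40-node line \cite{DZ}. In the related theory of state transfer, the map between the end qubits of an XY chain is known for any state of the remaining spins, and depends on their mean parity \cite{BBBV,Ban}. Two-qubit encodings remove this dependence \cite{Yao,Ban}. Multi-qubit maps have been studied for polarized lines \cite{Apo}. To our knowledge, $E^{AB}$ has not been determined for general multi-qubit parties in mixed chains.

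Our main result, Theorem \ref{main}, replaces (\ref{bound}) by an equality for all lengths, sizes and spectra. In particular, it tells when (\ref{bound}) is strict and by how much. The proof has two parts. First we find the observables of $A$ that are visible at $B$. This uses the Jordan--Wigner transformation \cite{LSM} and the exterior calculus familiar from Gaussian fermionic maps \cite{Bra}, here without a Gaussian assumption. Then we find how this space meets the commutant of a generic state with a given spectrum. The second part is a dimension count in the manner of Kleiman \cite{Kl}. It borrows ideas from quiver theory \cite{Kac,CB} and from the theory of moment maps \cite{SL,OS}.

Sec.\ref{S:def} expresses $E^{AB}$ through the visible observables. Sec.\ref{S:xy} solves the XY chain, Sec.\ref{S:ex} gives examples, and Sec.\ref{S:con} lists the conclusions. The dimension counts are carried out in the Appendix, Sec.\ref{S:app}.

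\section{Informational correlation and visible observables}\label{S:def}

The system consists of $A$, $B$ and a possibly empty remainder $C$. It starts in the state $\rho\otimes\rho^{CB}$, where $\rho=U\Lambda U^\dagger$, $\Lambda$ is a fixed diagonal density matrix and $U$ is an arbitrary unitary. We call $\rho^{CB}$ the \emph{background}. Let $N^A=\dim A$, and let $K_1\ge\dots\ge K_Q$ be the multiplicities of the distinct eigenvalues of $\Lambda$. We assume $Q\ge2$, since otherwise $E^{AB}=0$. Put
\[
E^{AA}=(N^A)^2-\sum_aK_a^2,\qquad r=N^A-K_1,\qquad x_+=\max(x,0).
\]
The state of the receiver is
\[
\Phi(\rho)=\Tr_{AC}\,e^{-i\mathcal Ht}(\rho\otimes\rho^{CB})e^{i\mathcal Ht},
\]
and $\hat T$ is the matrix of $\Phi$ on traceless Hermitian operators.

The rank of the map $U\mapsto\Phi(U\Lambda U^\dagger)$ can drop at special $U$, for instance where a measured mean value is extremal. By analyticity it is maximal almost everywhere, and $E^{AB}$ denotes this generic value. Dimensions of sets of Hermitian operators are real, and orthogonality refers to $\Tr XY$.

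\subsection{Calculation of $E^{AB}$ through commutants}

Define the \emph{visible space} $\cS=\{\Phi^*(Y):Y=Y^\dagger\}$, where $\Phi^*$ is the adjoint map. It contains the identity, $\cS^\perp=\ker\Phi$, and $\dim\cS=\ran\hat T+1$. Let $\cC(\rho)$ be the space of Hermitian operators commuting with $\rho$. The tangent space of the unitary orbit of $\rho$ is $\cC(\rho)^\perp$. Hence, for generic $\rho$ in the orbit,
\begin{equation}\label{rank}
E^{AB}=E^{AA}-\dim\big(\cS^\perp\cap\cC(\rho)^\perp\big)=\dim\cS-\dim\big(\cS\cap\cC(\rho)\big).
\end{equation}

\subsection{Sender with a simple spectrum}

The next statement is a unitary form of the transversality argument behind the eigenvalue completion theorem of Helton, Rosenthal and Wang \cite{HRW}. We include a short proof.

\begin{proposition}\label{simple}
If all $K_a=1$, then (\ref{bound}) is an equality for every Hamiltonian and every background.
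\end{proposition}

\begin{proof}
Let $\mathcal B=\cS^\perp\cap\cC(\rho)^\perp$. If $\mathcal B=0$ generically, then $E^{AB}=E^{AA}$. Suppose otherwise, and let $u_i$ be the columns of $U$. At points of maximal rank, the condition that $u_i^\dagger Zu_j\ne0$ for some $Z\in\mathcal B$ is expressed by nonvanishing minors. It therefore holds nowhere or almost everywhere. It holds for some pair $i\ne j$. Permuting the columns of $U$ does not change $\cC(\rho)$, so generically it holds for all pairs.

Take such a $U$, and let $Z\in\mathcal B$ and $X\in\cS\cap\cC(\rho)$. The rank is locally constant. So, for any Hermitian $G$, there is a smooth curve $Z(s)\in\cS^\perp$ through $Z$ with $\Tr Z(s)e^{isG}Xe^{-isG}=0$. Differentiation gives $\Tr Z[G,X]=0$, whence $[X,Z]=0$. Thus all eigenvalues of $X$ coincide, and (\ref{rank}) gives $E^{AB}=\ran\hat T$.
\end{proof}

\section{XY chain of arbitrary length}\label{S:xy}

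Let $A$ be the first $n$ nodes and $B$ the last $m$ nodes of a chain of $N\ge n+m$ nodes, with
\begin{equation}\label{H}
\mathcal H=\sum_{j=1}^{N-1}\big(J^x_j\sigma^x_j\sigma^x_{j+1}+J^y_j\sigma^y_j\sigma^y_{j+1}\big)+\sum_{j=1}^Nb_j\sigma^z_j,\qquad J^x_jJ^y_j\ne0 .
\end{equation}

\subsection{Rank of $\hat T$ for an arbitrary background}

Introduce the Majorana operators
\[
\gamma_{2j-1}=\sigma^x_j\prod_{i>j}\sigma^z_i,\qquad\gamma_{2j}=\sigma^y_j\prod_{i>j}\sigma^z_i,\qquad\gamma(v)=\sum_iv_i\gamma_i .
\]
The Hamiltonian is quadratic in them, so $e^{i\mathcal Ht}\gamma(v)e^{-i\mathcal Ht}=\gamma(e^{t\mathsf M}v)$. The matrix $\mathsf M$ is real, antisymmetric and block tridiagonal with $2\times2$ blocks. Its off-diagonal blocks are invertible, because their determinants are nonzero multiples of $J^x_jJ^y_j$.

Write $\mathbb R^{2N}=W_A\oplus W_{CB}$, and let $W\subset W_{CB}$ be the $2m$-dimensional space belonging to $B$. Denote the components of $e^{t\mathsf M}|_W$ by
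\[
R:W\to W_A,\qquad R':W\to W_{CB}.
\]
Extend $R$ and $R'$ multiplicatively to the complexified exterior algebras, and extend $\gamma$ by antisymmetrized products. Then $\gamma(\bigwedge W)$ is the space of all operators of $B$. For $\alpha\in\bigwedge^jW_A$ and $\alpha'\in\bigwedge W_{CB}$,
\begin{equation}\label{split}
\gamma(\alpha\wedge\alpha')=\gamma_A(\alpha)\otimes\Pi^j\gamma(\alpha'),\qquad\Pi=\prod_{i>n}\sigma^z_i,
\end{equation}
where $\gamma_A$ is built with strings that end at node $n$.

With $\langle\cdot\rangle$ denoting the mean in the background, define $f,g\in\bigwedge W^*$ by
\[
f(\xi)=\langle\gamma(R'\xi)\rangle,\qquad g(\xi)=\langle\Pi\,\gamma(R'\xi)\rangle .
\]
Their constant terms are $1$ and the mean parity $p=\langle\Pi\rangle$. Define the contraction $\iota_f$ by $\phi(\iota_f\xi)=(\phi\wedge f)(\xi)$ for all $\phi\in\bigwedge W^*$, so that $\iota_g\iota_f=\iota_{g\wedge f}$. Expanding $\bigwedge_i(Rv_i+R'v_i)$ and applying (\ref{split}), we obtain
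\begin{equation}\label{Phi}
\Phi^*(\gamma(\xi))=\gamma_A\Big(R\big[(\iota_f\xi)_{\rm even}+(\iota_g\xi)_{\rm odd}\big]\Big).
\end{equation}

\begin{theorem}\label{det}
The following statements hold for every background.
\begin{enumerate}
\item[(i)] If $m=n$, then $|\det\hat T|=|p\det R|^{2^{2n-1}}$.
\item[(ii)] If $R$ is injective, then $\ran\hat T-(2^{2m-1}-1)$ is the rank of multiplication by $\chi=(g\wedge f^{-1})_{\rm even}$ on $\bigwedge^{\rm odd}W^*$.
\item[(iii)] If $m=n$, then $E^{AB}$ takes its largest possible value $4^n-2^n$ if and only if all $K_a=1$ and $p\det R\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Contractions do not raise the degree. So (\ref{Phi}) is block triangular, with diagonal blocks $\bigwedge^jR$ for even $j$ and $p\bigwedge^jR$ for odd $j$. The block $j=0$ corresponds to the trace. It remains to use $\det\bigwedge^jR=(\det R)^{\binom{2n-1}{j-1}}$ and $\dim\bigwedge^{\rm odd}W=2^{2n-1}$.

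(ii) Substitute $\xi=\iota_{f^{-1}}\zeta$. The even part of the bracket in (\ref{Phi}) becomes $\zeta_{\rm even}$. Its odd part is $\iota_\chi\zeta_{\rm odd}$ plus a linear function of $\zeta_{\rm even}$. Finally, $\iota_\chi$ is the transpose of multiplication by $\chi$.

(iii) Sufficiency follows from (i), and a simple spectrum is necessary by (\ref{bound}). If $R$ is singular, then $\dim\cS\le2^{2n-1}$, so $\ran\hat T<4^n-2^n$. If $R$ is invertible and $p=0$, multiplication by $\chi$ sends forms of degree at least $j$ to forms of degree at least $j+2$. Its kernel on odd forms thus has dimension at least $\binom{2n}j$ for every odd $j$. The largest of these numbers is at least $2^{2n-1}/n\ge2^n$. Again $\ran\hat T<4^n-2^n$.
\end{proof}

\subsection{Visible space for three classes of backgrounds}

We consider the following backgrounds and assign to each a number $k$ of \emph{unpolarized modes}.
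\begin{enumerate}
\item[(I)] Any state with $p\ne0$. Here $k=0$.
\item[(II)] A product $\bigotimes_{j>n}\frac12(1+z_j\sigma^z_j)$. Here $k$ is the number of vanishing $z_j$. Infinite temperature corresponds to $k=N-n$.
\item[(III)] A Gibbs state, at finite positive temperature, of any Hamiltonian of the form (\ref{H}) on $C\cup B$. Here $2k$ is the dimension of the kernel of its matrix $\mathsf M$.
\end{enumerate}
In class (III), the three-term recurrence determines a kernel vector from its two components at node $N$. Thus $k\le1$, and if $k=1$ these two components are arbitrary. Put
\begin{equation}\label{param}
\ell=\min(n,m),\quad d=2^{\ell-1},\quad\nu=\min\big(n,(m-k)_+\big),\quad
\omega=\begin{cases}2^{2\nu-1},&\nu\ge1,\\0,&\nu=0.\end{cases}
\end{equation}
An operator on a group of spins is called even (odd) if it commutes (anticommutes) with the product of their $\sigma^z$. Let $\cE$ be the space of even Hermitian operators on $\ell$ spins. Let $\cO$ be the space of odd Hermitian operators acting on only the last $\nu$ of them. Then $\dim\cE=2d^2$ and $\dim\cO=\omega$.

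\begin{proposition}\label{visible}
For backgrounds (I)--(III) and all $t$ outside a discrete set, $\cS$ is unitarily equivalent to $(\cE\oplus\cO)\otimes I_{2^{n-\ell}}$. In particular, $\ran\hat T=2d^2+\omega-1$.
\end{proposition}

\begin{proof}
We first show that, for a subspace $W_0\subset W$, the complex span of $\cS$ is
\begin{equation}\label{S}
\gamma_A\Big({\textstyle\bigwedge^{\rm even}}(RW)\oplus{\textstyle\bigwedge^{\rm odd}}(RW_0)\Big).
\end{equation}
In class (I), the bracket in (\ref{Phi}) is an invertible triangular map of $\xi$, so $W_0=W$.

In classes (II) and (III), $\rho^{CB}=\prod_j\frac12(1+iz_j\eta_{2j-1}\eta_{2j})$ for orthogonally rotated Majorana operators $\eta_i$ of $C\cup B$. We number them so that exactly $z_1,\dots,z_k$ vanish. Both $f$ and $g$ are even. Since $\Pi=\pm\prod_ji\eta_{2j-1}\eta_{2j}$, we have
\[
\rho^{CB}\Pi=\pm\prod_j\tfrac12(z_j+i\eta_{2j-1}\eta_{2j}),\qquad g=\pm\bigwedge_j\big(z_j-i\,l_{2j-1}\wedge l_{2j}\big),
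\]
where $l_i(v)$ is the coefficient of $\eta_i$ in $\gamma(R'v)$. The form $f$ and the factors with $z_j\ne0$ are invertible. If $l_1,\dots,l_{2k}$ are independent, (\ref{S}) therefore holds with $W_0$ their common kernel. Otherwise it holds with $W_0=0$. In particular, $W_0=0$ for $k\ge m$.

Next we compute the dimensions. Take any set $I$ of $s$ nodes, and consider the minor of $e^{t\mathsf M}$ with rows in $I$ and columns in the last $s$ nodes. Let $\Delta$ multiply the components of node $j$ by $t^j$. As $t\to0$, the matrix $\Delta\,t\mathsf M\,\Delta^{-1}$ tends to the block superdiagonal of $\mathsf M$. A block diagonal similarity turns all blocks of this superdiagonal into identities. So, after division by a power of $t$, the minor tends to a nonzero multiple of the square of
\[
\det\Big[\frac1{(N-j-i)!}\Big]_{j\in I,\;0\le i<s}
=\pm\frac{\prod_{j<j'\in I}(j'-j)}{\prod_{j\in I}(N-j)!}\ne0 .
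\]
Here reciprocal factorials of negative integers are zero. The evaluation is that of Vandermonde, since $(N-j)!/(N-j-i)!$ is monic of degree $i$ in $N-j$. The minor is analytic in $t$, so its zeros are isolated. The limit is unchanged if we add multiples of the rows of earlier nodes to the rows of node $N$.

The choice $I=\{1,\dots,\ell\}$ gives $\dim RW=2\ell$. For $0<k<m$, let $I$ consist of $1,\dots,\nu$ and the unpolarized nodes in class (II). In class (III), let it consist of $1,\dots,\nu$ and $N$, with the rows of node $N$ replaced by their combinations along the two kernel vectors. In both cases $l_1,\dots,l_{2k}$ and the first $2\nu$ rows of $R$ are jointly independent, so $\dim RW_0=2\nu$.

Finally, every rotation of $W_A$ is implemented by a unitary of $A$. Rotate $RW$ and $RW_0$ to the spaces of the last $\ell$ and the last $\nu$ nodes of $A$.
\end{proof}

\subsection{Exact value of the informational correlation}

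\begin{theorem}\label{main}
Consider the chain (\ref{H}) with any $N\ge n+m$, a background of class (I), (II) or (III), and any sender's spectrum with $Q\ge2$. Let $d$ and $\omega$ be given by (\ref{param}), and let $r=2^n-K_1$. The following formulas hold for all $t$ outside a discrete set that does not depend on the spectrum.

(a) If $m\ge n$, then
\begin{equation}\label{Ea}
E^{AB}=\min\big\{E^{AA},\;2d^2-2(d-r)_+^2+\omega-\epsilon\big\},\qquad
\epsilon=\begin{cases}r,&Q=2,\\1,&Q\ge3.\end{cases}
\end{equation}

(b) If $m<n$, then, with $\tilde r=\min(2^m,2^{n-m}r)$,
\begin{equation}\label{Eb}
E^{AB}=\min\big\{4d\tilde r-\tilde r^2,\;2d^2-2(d-\tilde r)_+^2+\omega\big\}-1 .
\end{equation}
\end{theorem}

By (\ref{rank}) and Proposition \ref{visible}, this is a statement about the space $\cE\oplus\cO$ alone. It is proved in the Appendix.

Formula (\ref{Ea}) has a simple meaning. The even observables reveal $2d^2-2(d-r)_+^2-\epsilon$ parameters. Each of the $\omega$ visible odd observables adds one more, until all encoded parameters are recovered. Consequently, for $m\ge n$, the bound (\ref{bound}) is attained whenever $Q\ge3$ and $K_1\le2^{n-1}$. A receiver with $m\ge n+k$ nodes always gives $E^{AB}=E^{AA}$.

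\subsection{Non-reducible informational correlation}

The non-reducible correlation $E^{AB;min}$ of \cite{Z} is the rank of the map from $U$ to the spectrum of $\Phi(\rho)$. It is at most $2^m-1$. In the setting of Theorem \ref{main} with $m\le n$,
\[
E^{AB}=\ran\hat T\quad\Longrightarrow\quad E^{AB;min}=2^m-1\ \text{ for almost all }U.
\]
Indeed, $R$ is injective, so by (\ref{Phi}) the kernel of $\Phi^*$ is zero in class (I) and consists of odd operators in classes (II) and (III). Hence the image of $\Phi$ contains all diagonal matrices. On the unit-trace part of this image, the coefficients of the characteristic polynomial thus have generic rank $2^m-1$. When $E^{AB}=\ran\hat T$, the receiver's states cover an open subset of that affine space, and the claim follows.

\section{Particular examples}\label{S:ex}

\paragraph{Four-node chain.}
Let $n=m=2$ and let $R$ be invertible. Multiplication by a two-form in four variables has rank $4$, $2$ or $0$ on odd forms. By Theorem \ref{det}, the ranks $15,11,9,7$ found in \cite{Z} for diagonal backgrounds are therefore the only possible ones, for any background and any length. For the multiplicities $(1,1,1,1)$, $(2,1,1)$, $(2,2)$, $(3,1)$, formula (\ref{Ea}) gives
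\[
12,10,8,6\quad(k=0),\qquad9,9,8,6\quad(k=1),\qquad7,7,6,5\quad(k\ge2).
\]
These agree with the columns of ranks $15$, $9$ and $7$ in Table 2 of \cite{Z}.

\paragraph{Three-node parties.}
Table \ref{tab} lists some values of (\ref{Ea}) for $n=m=3$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & &$k=0$&$k=1$&$k=2$&$k\ge3$\\
multiplicities&$E^{AA}$&$\ran\hat T=63$&$39$&$33$&$31$\\\hline
$(1,\dots,1)$&56&56&39&33&31\\
$(3,3,1,1)$&44&44&39&33&31\\
$(4,3,1)$&38&38&38&33&31\\
$(4,4)$&32&32&32&30&28\\
$(6,1,1)$&26&26&26&25&23\\
$(7,1)$&14&14&14&14&13\\\hline
\end{tabular}
\caption{$E^{AB}$ for three-node parties in a chain of any length $N\ge6$.}\label{tab}
\end{table}

\paragraph{Long thermal chains.}
Take the homogeneous isotropic chain in zero field, with $m=n\ge2$ and $C\cup B$ in its Gibbs state. The one-particle energies of $C\cup B$ are proportional to $\cos\frac{\pi j}{N-n+1}$, $j=1,\dots,N-n$. So $k=1$ exactly when $N-n$ is odd. For a simple spectrum,
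\[
E^{AB}=\begin{cases}
4^n-2^n,&\text{finite temperature, $N-n$ even},\\
\frac58\,4^n-1,&\text{finite temperature, $N-n$ odd},\\
\frac12\,4^n-1,&\text{infinite temperature}.
\end{cases}
\]
A pure sender transfers all its $2^{n+1}-2$ parameters at finite temperature, and all but one at infinite temperature.

\section{Conclusions}\label{S:con}

For the chain (\ref{H}) with backgrounds (I)--(III), and outside isolated instants, the informational correlation has the following properties.
\begin{enumerate}
\item It is given by (\ref{Ea}) and (\ref{Eb}). The length, the couplings, the fields and the background enter only through $k$.
\item For $m\ge n$, all even observables of the sender are visible. Unpolarized modes remove only odd observables, and each such mode is compensated by one more node of the receiver.
\item For $m\ge n$, the bound (\ref{bound}) can be strict only if the sender has two distinct eigenvalues or an eigenvalue of multiplicity greater than $2^{n-1}$.
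\item For $m=n$, the maximal value $4^n-2^n$ requires an invertible $\hat T$. By Theorem \ref{det}, this is true for every background and every $t$.
\end{enumerate}
For other backgrounds with $p=0$, formula (\ref{Phi}) and Proposition \ref{simple} determine $E^{AB}$ when the spectrum is simple. Degenerate spectra remain open for those backgrounds. We also note that $E^{AB}$ is a local count and does not measure the precision needed to recover the parameters.

\section{Appendix}\label{S:app}

Let $P=\mathrm{diag}(I_d,-I_d)$ be the parity on $\CC^{2d}=\CC^d_+\oplus\CC^d_-$, and let $\cU=U(d)\times U(d)$ be the group of even unitaries. An odd Hermitian operator $Z$ is determined by its block $\hat Z:\CC^d_-\to\CC^d_+$. All sets below are semialgebraic, as are their quotients by compact linear groups. Their dimensions may thus be counted along fibres, and are unchanged by taking closures.

\subsection{A. Parameters revealed by the even observables}

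The first lemma is an instance of the inequality for Kac's fundamental region \cite{Kac}. We write $|\mu|=\sum_z\mu_z$.

\begin{lemma}\label{kac}
Let $\mu=\mu'+\mu''$, where $\mu',\mu''$ are nonzero vectors with nonnegative entries. If $\mu_z\le\theta|\mu|$ for all $z$, then $\mu'\cdot\mu''\le\theta|\mu'||\mu''|$. Equality requires that every nonzero $\mu_z$ equal $\theta|\mu|$.
\end{lemma}

\begin{proof}
Omit zero entries of $\mu$. Put $\pi_z=\mu_z/|\mu|$, $x_z=\mu'_z/\mu_z$ and $\bar x=\sum\pi_zx_z\in(0,1)$. The claim follows from
\[
\sum\pi_z^2x_z(1-x_z)\le\theta\sum\pi_zx_z(1-x_z)\le\theta\bar x(1-\bar x).
\]
Equality on the right forces $x_z=\bar x$. Equality on the left then forces $\pi_z=\theta$.
\end{proof}

\begin{lemma}\label{even}
For generic $\rho$ on $\CC^{2d}$ with multiplicities $K=(K_a)$, we have $\dim(\cE\cap\cC(\rho))=2(d-r)_+^2+\epsilon$.
\end{lemma}

\begin{proof}
Suppose $r<d$. The orthogonal complement of the largest eigenspace generically has $r$-dimensional projections $M_\pm\subset\CC^d_\pm$. An even operator commuting with $\rho$ preserves $M_+\oplus M_-$. On the complement it is an arbitrary even operator, which contributes $2(d-r)^2$. On $M_+\oplus M_-$ we have the same problem with $d$ and $K_1$ replaced by $r$. So we may assume $K_1\le d$.

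If $Q=2$, then $K_1=K_2=d$. The cosine-sine decomposition splits the pair $(P,\rho)$ into $d$ blocks of size two. Generically they are irreducible and inequivalent, which gives dimension $d$.

If $Q\ge3$, fix $\rho$ and vary $P$ in its orbit, of dimension $2d^2$. A reducible pair gives splittings $K=K'+K''$ and $d=d'_\pm+d''_\pm$ of the multiplicities of $\rho$ and $P$. The corresponding $P$ form a set of dimension at most $2(K'\cdot K''+d'_+d'_-+d''_+d''_-)$. But
\[
d^2-d'_+d'_--d''_+d''_-=d|K'|-2d'_+d'_-\ge\tfrac12|K'||K''|>K'\cdot K''
\]
by Lemma \ref{kac} with $\theta=\frac12$. A generic pair is therefore irreducible.
\end{proof}

Let $\cN(\rho)=\cE^\perp\cap\cC(\rho)^\perp$ be the space of odd tangent vectors at $\rho$. By (\ref{rank}) with $\cS=\cE$, its generic dimension is
\begin{equation}\label{delta}
\delta=2d^2-\sum_aK_a^2+2(d-r)_+^2+\epsilon .
\end{equation}

\subsection{B. Odd operators orthogonal to $\cO$}

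Let $0<\nu<\ell$, and put $q=2^{\nu-1}$ and $w=2^{\ell-\nu}\ge2$. Then $\CC^{2d}=\CC^{2q}\otimes\CC^w$, $d=qw$ and $\omega=2q^2$. An odd $Z$ is orthogonal to $\cO$ exactly when its partial trace $\Tr_wZ$ vanishes. Call an odd $Z\neq0$ \emph{exceptional} if $w=2$ and $Z^2$ is a scalar.

\begin{lemma}\label{codim}
Let $\hat Z$ have rank $h\ge1$. The set $\{u\in\cU:uZu^\dagger\perp\cO\}$ has codimension at least
\[
\kappa(h)=2q^2-2(q-h)_+^2
\]
if $Z$ is not exceptional, and at least $2q^2-q$ if it is.
\end{lemma}

\begin{proof}
Let $\Omega$ be the orbit of $Z$ under all of $U(2d)$, and let $\mathcal F\subset\Omega$ be the zero set of $\Tr_w$.

\emph{Step 1: $\mathcal F$ has codimension at least $2\kappa(h)-1$, or at least $4q^2-2q$ in the exceptional case.}
The spectrum of $Y\in\mathcal F$ is symmetric, with $h$ positive eigenvalues. Let $M\subset\CC^{2q}$ be the smallest subspace such that $Y$ is supported on $M\otimes\CC^w$. Put $c=\dim_\CC M$ and $c_0=2q-c$. The positive and negative parts of $Y$ have rank $h$ and equal partial traces, whose range is $M$. Hence $c\le wh$.

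Split $M=M_1\oplus\dots\oplus M_\tau$ orthogonally, so that $Y=\bigoplus Y_i$ and only scalar operators on $M_i$ commute with $Y_i$. Let $c_i=\dim_\CC M_i$. Let $\mu^i$ be the vector of eigenvalue multiplicities of $Y_i$, and put $\mu=\sum\mu^i$. Thus $|\mu^i|=wc_i$. Define
\[
\theta=1-2/w^2,\qquad(\mu',\mu'')=\theta|\mu'||\mu''|-\mu'\cdot\mu''.
\]
The orbit of $Y_i$ has dimension $w^2c_i^2-\mu^i\cdot\mu^i$. By the computation behind (\ref{rank}), $\Tr_w$ has rank $c_i^2-1$ on this orbit at $Y_i$. The splitting of $\CC^{2q}$ depends on $4q^2-c_0^2-\sum_{i\ge1}c_i^2$ parameters. So the $Y$ with given discrete data form a set of dimension at most
\begin{equation}\label{count}
4q^2-c_0^2+\sum_i(\mu^i,\mu^i)+\tau=4q^2-c_0^2+(\mu,\mu)+e,
\end{equation}
where $e=\tau-\sum_i(\mu^i,\mu-\mu^i)$.

Lemma \ref{kac} applies to $\mu$. Indeed, $\mu_z\le|\mu|/2\le\theta|\mu|$ for $z\ne0$ by symmetry, and $\mu_0=wc-2h\le\theta wc$ because $c\le wh$. For $\tau\ge2$ the integers $(\mu^i,\mu-\mu^i)$ are thus nonnegative. They are positive unless $w=2$ and $Y^2$ is scalar on $M\otimes\CC^2$. In this borderline case $c=h$ and $e\le c$. In all other cases $e\le1$.

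We have $\dim\Omega=(\mu,\mu)+2c^2+4whc_0$. Put $x=wh-c\ge0$ and $y=2q-wh$, so that $c_0=x+y$. Subtracting (\ref{count}), we find that the codimension is at least
\[
4q^2+(x+y)(3x-y)-e .
\]
Suppose $c_0\ge1$. Treating $y\ge0$ and $y<0$ separately, we get $(x+y)(3x-y)\ge x-y_+^2$. Also $x-e\ge-1$, since $x=c$ in the borderline case. As $y_+\le2(q-h)_+$, the codimension is at least $2\kappa(h)-1$. If $c_0=0$, it is at least $4q^2-e$, and the borderline case is then the exceptional one, with $e\le2q$.

\emph{Step 2: passing to even unitaries loses at most a factor of two.}
The orbit $\Omega$ is symplectic. Its form takes the value $i\Tr Y[G,G']$ on the tangent vectors $i[G,Y]$ and $i[G',Y]$, and $\Tr_w$ is the moment map of $U(2q)$. We use Theorem 2.1 of \cite{SL}: the orbit type pieces of the zero level of a moment map of a compact group are manifolds, and the form descends to a symplectic form on their quotients. Thus $\mathcal F$ is a finite union of manifolds $\mathcal M$, on which the kernel of the form at $Y$ is
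\[
T_0=\{i[G\otimes I_w,Y]:G=G^\dagger\}.
\]

Let $\Omega'\subset\Omega$ be the $\cU$-orbit of $Z$. It is isotropic, since $\Tr Y[G,G']=0$ for odd $Y$ and even $G,G'$. Also $\dim\Omega'=\frac12\dim\Omega$, since the skew map $i[\,\cdot\,,Y]$ interchanges even and odd operators.

Let $T$ be the tangent space at $Y$ of a smooth piece of $\Omega'\cap\mathcal M$. Its image in $T_Y\mathcal M/T_0$ is isotropic, so it has at most half the dimension of that space. The space $T\cap T_0$ consists of odd vectors, which come from even $G$. These fill at most half of $T_0$. To see this, note that even and odd $G$ form spaces of the same dimension $2q^2$. The $G$ with $[G\otimes I_w,Y]=0$ span a $*$-algebra on which parity acts as an automorphism. The trace of this automorphism is nonnegative: a preserved simple block contributes $|\Tr u|^2$ for some unitary $u$, and interchanged blocks contribute zero. So the even part of this algebra is at least as large as its odd part, as required.

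Hence $\dim T\le\frac12\dim\mathcal M$. The codimension of $\Omega'\cap\mathcal F$ in $\Omega'$ is thus an integer that is at least half the bound of Step 1. The fibration $\cU\to\Omega'$ preserves codimensions.
\end{proof}

\subsection{C. Proof of eq.(\ref{Ea})}

By (\ref{delta}), eq.(\ref{Ea}) reads $E^{AB}=E^{AA}-(\delta-\omega)_+$. By (\ref{rank}), we must show that the generic dimension $\beta$ of $\cN(\rho)\cap\cO^\perp$ equals $(\delta-\omega)_+$. This is clear for $\nu=0$. It is also clear for $\nu=n$, when $\cO$ contains all odd operators. Let $0<\nu<n$. Since $\beta\ge\delta-\omega$ trivially, it suffices to assume $\beta>0$ and prove $\beta\le\delta-2q^2$.

\paragraph{Linearization.}
The diagonal matrix $\Lambda$ commutes with $P$. Let $L$ be the group of even unitaries commuting with $\Lambda$, and let $\cV=\cN(\Lambda)$. Thus $Z\in\cV$ when the entries of $\hat Z$ joining equal eigenvalues of $\Lambda$ vanish.

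Consider the action of all unitaries commuting with $\Lambda$ on the orbit of $P$. At $P$, the stabilizer is $L$ and the normal space is $\cV$. By Lemma \ref{even}, generic orbits have codimension $\delta$. The slice theorem \cite{Bre} identifies the orbit space near $P$ with $\cV/L$ near zero, so
\begin{equation}\label{slice}
\dim\cV/L=\delta .
\end{equation}

Let $G\in\cV$. The space $\cN(e^{isG}\Lambda e^{-isG})$ consists of the odd $Z$ with $\Tr Ze^{isG}Xe^{-isG}=0$ for all $X\in\cC(\Lambda)$. Divide the equations with even $X$ by $s$, and let $s\to0$. The limiting equations define
\[
\cN_G=\{Z\in\cV:\ G\text{ is orthogonal to the tangent space of the $L$-orbit at }Z\}.
\]
The rank of a linear system cannot increase in a limit. Therefore $\beta\le\dim(u\cN_Gu^\dagger\cap\cO^\perp)$ for all $G\in\cV$ and $u\in\cU$.

The triples $(G,u,Z)$ with $0\ne Z\in\cN_G$ and $uZu^\dagger\perp\cO$ thus form a set of dimension at least $\dim\cV+\dim\cU+\beta$. Now count them with $Z$ fixed. The codimension of the admissible $G$ is the dimension of the $L$-orbit of $Z$. The codimension of the admissible $u$ is bounded by Lemma \ref{codim}. It follows that
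\begin{equation}\label{beta}
\beta\le\max_\Sigma\big(\dim\Sigma/L-\kappa_\Sigma\big).
\end{equation}
Here $\Sigma\subset\cV$ is either the set of exceptional elements, with $\kappa_\Sigma=2q^2-q$, or the set of the remaining elements with $\hat Z$ of rank $h\ge1$, with $\kappa_\Sigma=\kappa(h)$. We show that every positive term in (\ref{beta}) is at most $\delta-2q^2$.

\paragraph{Rank $h\ge q$.}
Here $\kappa(h)=2q^2$, and (\ref{slice}) suffices.

\paragraph{Exceptional elements.}
Here $\hat Z$ is a positive multiple of a unitary $\hat Z_1$. For every positive diagonal $\Delta$, the block $\Delta\hat Z_1$ also defines an element of $\cV$. By the polar decomposition, its $L$-orbit determines the orbit of $\hat Z_1$ and the $d$ entries of $\Delta$ up to order. Hence $\dim\Sigma/L\le\delta-(d-1)\le\delta-q$, as required.

\paragraph{Rank $h<q$.}
For real $s\ge0$ put
\[
F(s)=\sum_a\big[s^2-(s-K_a)_+^2\big]-2s^2,\qquad\psi(s)=\sum_a\min(s,K_a).
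\]
We claim that
\begin{equation}\label{gram}
\dim\Sigma/L\le F(h)+h .
\end{equation}
The set $\Sigma$ is preserved by $\hat Z\mapsto\Delta\hat Z$. The discriminant of the $h$ largest squared singular values is a polynomial in $\Delta$. It is nonzero when $h$ independent rows are scaled by $s,s^2,\dots,s^h$ with small $s>0$ and the other rows by zero. Matrices with distinct nonzero singular values are therefore dense in $\Sigma$, and it suffices to count them.

Factor $\hat Z=\Psi_+\Psi_-^\dagger$ with $d\times h$ matrices $\Psi_\pm$. Cut these into blocks of rows $\Psi_{a\pm}$ according to the eigenvalues of $\Lambda$, and put
\[
\Gamma_a=\Psi_{a+}^\dagger\Psi_{a+}-\Psi_{a-}^\dagger\Psi_{a-}.
\]
Since $\Psi_{a+}\Psi_{a-}^\dagger=0$, the two terms are the positive and negative parts of $\Gamma_a$. So the tuple $(\Gamma_a)$ determines each block up to a left unitary factor, and hence determines the $L$-orbit of $Z$. Each $\Gamma_a$ is Hermitian of rank at most $K_a$, so the tuples form a set of dimension at most $F(h)+2h^2$.

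The group $GL(h,\CC)$ acts on the factorizations, and on the tuples, without changing $Z$. The stabilizer of a tuple fixes both matrices $\Psi_\pm^\dagger\Psi_\pm$. These can be brought to the identity and to a diagonal matrix with distinct entries, so the stabilizer has dimension at most $h$. Each $L$-orbit thus corresponds to at least $2h^2-h$ dimensions of tuples. This proves (\ref{gram}).

The derivative $F'=2\psi-4s$ is concave and vanishes at $0$ and at $s_*=\min(r,d)$. Substitution and (\ref{delta}) give $F(s_*)=\delta-\epsilon$. Hence $F(s)\le\delta$ for all $s\ge0$.

Suppose that $F(h)+h-\kappa(h)>0$, that is,
\[
2h\psi(h)-\sum_a\min(h,K_a)^2+h>4qh .
\]
If $K_1\ge h$, this gives $2\psi(h)>4q+h-1$, and so $2\psi(h)\ge4q+h$. If $K_1<h$, the last inequality also holds, because $2\psi(h)=4d\ge8q$. As $\psi$ is nondecreasing and $q-h\ge1$,
\[
F(q)-F(h)\ge\int_h^q(4q+h-4s)\,ds\ge2(q-h)^2+h .
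\]
Therefore $F(h)+h-\kappa(h)\le F(q)-2q^2\le\delta-2q^2$. This completes the proof of (\ref{Ea}). \qed

\subsection{D. Proof of eq.(\ref{Eb})}

Now $\rho$ acts on $\CC^{2d}\otimes\CC^v$, where $v=2^{n-m}\ge2$. Let $\lambda_1$ be the eigenvalue of multiplicity $K_1$. Let $M\subset\CC^{2d}$ be the smallest subspace such that $\rho-\lambda_1$ is supported on $M\otimes\CC^v$. Generically $\dim_\CC M=\tilde r$. If $X\otimes I_v$ commutes with $\rho$, then $X$ preserves $M$, while its action on $M^\perp$ is unrestricted.

On $M\otimes\CC^v$, the multiplicities of $\rho$ are $v\tilde r-r,K_2,\dots,K_Q$. With $\theta=1-v^{-2}$, each is at most $\theta v\tilde r$, because $\tilde r\le vr$ and $K_a\le v\tilde r/2$ for $a\ge2$. The operators that split along some decomposition $M=M'\oplus M''$, with multiplicities $K'$ and $K''$, have codimension at least $2(\theta|K'||K''|-K'\cdot K'')$ in their orbit. This is positive by Lemma \ref{kac}, since $\frac12<\theta<1$. So generically $X$ is scalar on $M$, and (\ref{rank}) gives
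\begin{equation}\label{zeta}
E^{AB}=2d^2+\omega-1-\zeta,\qquad\zeta=\dim\{X\in\cE\oplus\cO:XM=0\},
\end{equation}
for a generic $M$ of dimension $\tilde r$. If $\nu=m$, then $\zeta=(2d-\tilde r)^2\ge2(d-\tilde r)_+^2$, and (\ref{Eb}) follows.

Let $\nu<m$ and $\tilde r\le d$. Write $M$ as the range of a matrix with injective $d\times\tilde r$ blocks $\Psi_\pm$. The equations $XM=0$ read
\[
X_{++}\Psi_+=-\hat X\Psi_-,\qquad X_{--}\Psi_-=-\hat X^\dagger\Psi_+ .
\]
They have Hermitian solutions $X_{\pm\pm}$ exactly when $\Psi_+^\dagger\hat X\Psi_-$ is Hermitian, and the solutions then depend on $2(d-\tilde r)^2$ parameters. Thus
\[
\zeta=2(d-\tilde r)^2+\dim(\cO\cap\cN^\perp),\qquad\cN=\{Z:\hat Z=i\Psi_+G\Psi_-^\dagger,\ G=G^\dagger\}.
\]
Since $\dim\cN=\tilde r^2$, the last term of $\zeta$ is at least $(\omega-\tilde r^2)_+$. We show that this value is attained, which is trivial for $\nu=0$.

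Take $\Psi_\pm$ to be isometries. The elements of $\cN$ with $\hat Z$ of rank $h$ form a set of dimension $2\tilde rh-h^2$. The function $2\tilde rh-h^2-\kappa(h)$ vanishes at $0$, is convex on $[0,q]$, and is at most $\tilde r^2-2q^2$ for $h\ge q$. Exceptional elements occur only if $\tilde r=d=2q$ and $G^2$ is scalar. They form a set of dimension at most $2q^2+1\le\tilde r^2-q$. Counting pairs $(u,Z)$ with Lemma \ref{codim}, we get
\[
\dim(u\cN u^\dagger\cap\cO^\perp)\le(\tilde r^2-\omega)_+
\]
for generic $u\in\cU$. So for the subspace $uM$, the pairing of $\cN$ with $\cO$ has maximal rank.

Hence generically $\zeta=2(d-\tilde r)^2+(\omega-\tilde r^2)_+$, and (\ref{zeta}) becomes (\ref{Eb}). Finally, $\omega\le d^2/2$, so $\zeta=0$ at $\tilde r=d$, and therefore also for $\tilde r>d$. This too agrees with (\ref{Eb}), because then $4d\tilde r-\tilde r^2>2d^2+\omega$. \qed

\begin{thebibliography}{99}
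\bibitem{Z} A.I. Zenchuk, \emph{Informational correlation between two parties of a quantum system: spin-1/2 chains}, arXiv:1307.0272.
\bibitem{Z2} A.I. Zenchuk, \emph{Remote creation of a one-qubit mixed state through a short homogeneous spin-1/2 chain}, arXiv:1406.2810.
\bibitem{DZ} S.I. Doronin and A.I. Zenchuk, \emph{Quantum correlations responsible for remote state creation: strong and weak control parameters}, arXiv:1610.08213.
\bibitem{BBBV} A. Bayat, L. Banchi, S. Bose and P. Verrucchi, Phys. Rev. A {\bf 83}, 062328 (2011).
\bibitem{Ban} L. Banchi, \emph{Ballistic quantum state transfer in spin chains: general theory for quasi-free models and arbitrary initial states}, arXiv:1309.0069.
\bibitem{Yao} N.Y. Yao et al., \emph{Robust quantum state transfer in random unpolarized spin chains}, arXiv:1011.2762.
\bibitem{Apo} T.J.G. Apollaro, S. Lorenzo, F. Plastina, M. Consiglio and K. \.Zyczkowski, \emph{Quantum transfer of interacting qubits}, arXiv:2205.01579.
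\bibitem{LSM} E. Lieb, T. Schultz and D. Mattis, Ann. Phys. {\bf 16}, 407 (1961).
\bibitem{Bra} S. Bravyi, Quantum Inf. Comput. {\bf 5}, 216 (2005).
\bibitem{Kl} S.L. Kleiman, Compositio Math. {\bf 28}, 287 (1974).
\bibitem{Kac} V.G. Kac, Invent. Math. {\bf 56}, 57 (1980).
\bibitem{CB} W. Crawley-Boevey, Compositio Math. {\bf 126}, 257 (2001).
\bibitem{SL} R. Sjamaar and E. Lerman, Ann. of Math. {\bf 134}, 375 (1991).
\bibitem{OS} L. O'Shea and R. Sjamaar, Math. Ann. {\bf 317}, 415 (2000).
\bibitem{HRW} W. Helton, J. Rosenthal and X. Wang, Trans. Amer. Math. Soc. {\bf 349}, 3401 (1997).
\bibitem{Bre} G.E. Bredon, \emph{Introduction to Compact Transformation Groups} (Academic Press, 1972).
\end{thebibliography}

\end{document}
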